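\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gK}{\mathfrak K}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gD}{\mathfrak D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\rest}{\upharpoonright}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

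\title{Boundary triplets for tensor sums\\ of two symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S$ be the closure of $A\otimes I+I\otimes T$, where both $A$ and $T$ are merely
symmetric. We prove that $S^*$ is the closure of $A^*\otimes I+I\otimes T^*$ and determine
the defect subspaces of $S$, which answers a question left open by Lenz, Weinmann and Wirth.
From arbitrary boundary triplets for $A^*$ and $T^*$ we build a boundary triplet for $S^*$
and compute its $\gamma$-field and Weyl function. This removes the assumption $T=T^*$ from a
theorem of Boitsev, Brasche, Malamud, Neidhardt and Popov. We characterize the cases in which
their regularization can be applied to each factor separately, and show that in general it
cannot. For non-negative factors, $S$ has the LSB-property if and only if $A$ and $T$ have it.
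\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system which has been opened at a point or along a boundary is described by a
symmetric operator. Let $A$ and $T$ be two such operators, closed and densely defined in the
Hilbert spaces $\gH$ and $\gT$. The possible contacts between the two systems correspond to
the self-adjoint extensions of
\begin{equation}\label{S}
S:=\overline{A\odot I_\gT+I_\gH\odot T}\qquad\text{in}\quad\gK:=\gH\otimes\gT,
\end{equation}
where the closure is taken from the algebraic tensor product $\dom(A)\odot\dom(T)$. To write
these extensions as boundary conditions, and to compute their resolvents, one needs a boundary
triplet for $S^*$ whose $\gamma$-field and Weyl function are known in terms of the factors.

The case $T=T^*$, in which only one of the systems is opened, is well understood. Following
the work of Malamud and Neidhardt \cite{MN} on Sturm--Liouville operators with operator
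potentials, Boitsev, Brasche, Malamud, Neidhardt and Popov \cite[Theorem 4.8]{BBMNP} showed
that every boundary triplet $\Pi_A=\{\cH^A,\G_0^A,\G_1^A\}$ for $A^*$, with Weyl function
$M^A$, gives rise to a boundary triplet for $S^*$ on $\cH^A\otimes\gT$ with Weyl function
\begin{equation}\label{old}
\bigl(\im M^A(i-T)\bigr)^{-1/2}\bigl(M^A(z-T)-\re M^A(i-T)\bigr)
\bigl(\im M^A(i-T)\bigr)^{-1/2}.
\end{equation}
Here functions of $T$ are operator-spectral integrals. In the same setting the isomorphism
$\gN_{\pm i}(S)\simeq\gN_{\pm i}(A)\otimes\gT$ of defect subspaces was obtained by Ibort,
Marmo and P\'erez-Pardo \cite{IMP} for discrete non-degenerate spectrum of $T$, and by Lenz,
Weinmann and Wirth \cite{LWW} in general. The concluding remark of \cite{LWW} poses the case
of two symmetric factors as an open problem and records the conjecture
\begin{equation}\label{conj}
\gN_{\pm i}(S)\simeq\bigl(\gN_{\pm i}(A)\otimes\gT\bigr)\oplus
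\bigl(\gH\otimes\gN_{\pm i}(T)\bigr).
\end{equation}

All these results rest on decomposing $S$ by the spectral measure of $T$. If neither factor is
self-adjoint, this decomposition is not available. A model case is the minimal Laplacian on a
quadrant: its boundary has two faces, and they interact at the corner.

In this paper we treat arbitrary symmetric $A$ and $T$. We first prove that
\begin{equation}\label{adj}
S^*=\overline{A^*\odot I_\gT+I_\gH\odot T^*}
\end{equation}
(Theorem \ref{t:adj}). From this we deduce \eqref{conj} for all deficiency indices, equal or
not. Beyond the equality of dimensions we obtain a canonical unitary operator, and for simple
factors we show that $\gN_z(S)$ is spanned by product vectors (Theorem \ref{t:def}).

Our main result is Theorem \ref{t:main}. Let $\Pi_A$ and $\Pi_T$ be any boundary triplets for
$A^*$ and $T^*$, with reference extensions $A_0,T_0$ and $\gamma$-fields $\gamma^A,\gamma^T$.
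Put
\begin{equation}\label{naive}
\cH^S:=(\cH^A\otimes\gT)\oplus(\gH\otimes\cH^T),\qquad
\G_j:=\begin{pmatrix}\G_j^A\otimes I_\gT\\ I_\gH\otimes\G_j^T\end{pmatrix},\quad j=0,1,
\end{equation}
and
\begin{equation}\label{gM}
\begin{split}
\gamma(z)&:=\bigl(\gamma^A(z-T_0),\ \gamma^T(z-A_0)\bigr),\\
M(z)&:=\begin{pmatrix}
M^A(z-T_0)&(\G_1^A\otimes I_\gT)\gamma^T(z-A_0)\\
(I_\gH\otimes\G_1^T)\gamma^A(z-T_0)&M^T(z-A_0)
\end{pmatrix}.
\end{split}
\end{equation}
Let $Q=\re M(i)$, and let $R$ be the square root of the Friedrichs extension of $\im M(i)$.
We show that $R\G_0$ and $R^{-1}(\G_1-Q\G_0)$ extend to a normalized boundary triplet for
$S^*$. Its reference extension is the tensor sum of $A_0$ and $T_0$, and its $\gamma$-field
and Weyl function are the closures of
\[
\gamma(z)R^{-1}\qquad\text{and}\qquad R^{-1}\bigl(M(z)-Q\bigr)R^{-1}.
\]
For $T=T^*$ the second expression is \eqref{old}.

The operator $R$ mixes the two components of $\cH^S$. One may hope to regularize each
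component on its own, as in \eqref{old}. Proposition \ref{p:diag} gives a criterion for this.
On the quadrant it holds for Dirichlet reference extensions, but fails once one of them is
replaced by the Neumann extension. For two momentum operators it fails for every choice of
$\Pi_A$ and $\Pi_T$. Finally, for $A,T\ge0$ we prove that $S$ has the LSB-property precisely
when both factors have it (Theorem \ref{t:lsb}). In \cite[Proposition 5.10]{BBMNP} this
property was transferred from $A$ to $S$ for bounded self-adjoint $T$.

The regularization of boundary maps goes back to Vishik and Grubb, see \cite{Gr}. Abstract
versions are due to Malamud and Neidhardt \cite{MN}, Behrndt and Micheler \cite{BM}, and
Derkach, Hassi and Malamud \cite{DHM}, who brought out the role of the closability of
$\gamma(i)$. The last step of our construction follows this pattern. What is new are the two
density results, Theorem \ref{t:adj} and Lemma \ref{l:core}, which ensure that the
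regularized maps describe the whole of $S^*$. For $T=T^*$ formula \eqref{adj} is contained in
\cite{BBMNP,LWW}. It is also related to the work of Kissin and Shulman \cite{KS} on finite
rank approximation in the domains of derivations on Schatten ideals.

Section 2 collects the tools. The adjoint and the defect subspaces are found in Section 3, and
the boundary triplet is constructed in Section 4. Section 5 deals with non-negative factors and
Section 6 with examples.

\medskip
\noindent{\bf Notation.}
Hilbert spaces are separable, $\gH$ and $\gT$ are non-zero, and inner products are linear in
the first argument. We write $\cB(\cH_1,\cH_2)$ for the bounded operators and $E_B$ for the
spectral measure of $B=B^*$. The domain of a closed operator $X$ with the graph norm is denoted
by $\gH_+(X)$. For symmetric $A$ we put $\gN_z(A):=\ker(A^*-z)$ and
$n_\pm(A):=\dim\gN_{\pm i}(A)$.

\section{Preliminaries}

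\subsection{Boundary triplets, $\gamma$-fields and Weyl functions}

The following facts can be found in \cite{DM} and \cite[Chapter 14]{Sch}. A boundary triplet
$\{\cH^A,\G_0^A,\G_1^A\}$ for $A^*$ consists of a Hilbert space $\cH^A$ and a surjective
linear map $(\G_0^A,\G_1^A):\dom(A^*)\to\cH^A\oplus\cH^A$ such that
\[
(A^*f,g)-(f,A^*g)=(\G_1^Af,\G_0^Ag)-(\G_0^Af,\G_1^Ag),\qquad f,g\in\dom(A^*).
\]
It exists if and only if $n_+(A)=n_-(A)$. We allow $A=A^*$, with $\cH^A=\{0\}$. The maps
$\G_j^A$ are bounded on $\gH_+(A^*)$ and vanish on $\dom(A)$. The reference extension
$A_0:=A^*\rest\ker\G_0^A$ is self-adjoint. The self-adjoint extensions of $A$ are the
restrictions $A_\Theta$ of $A^*$ given by $(\G_0^Af,\G_1^Af)\in\Theta$, where $\Theta$ is a
self-adjoint relation in $\cH^A$.

For $z\in\rho(A_0)$ the map $\G_0^A\rest\gN_z(A)$ is an isomorphism onto $\cH^A$. Its inverse
$\gamma^A(z)$ is the $\gamma$-field, and $M^A(z):=\G_1^A\gamma^A(z)$ is the Weyl function. The
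triplet is called normalized if $M^A(i)=iI$. For $z,\zeta\in\rho(A_0)$ one has
\begin{align}
\gamma^A(z)&=(A_0-\zeta)(A_0-z)^{-1}\gamma^A(\zeta),\label{gam}\\
M^A(z)-M^A(\zeta)^*&=(z-\bar\zeta)\gamma^A(\zeta)^*\gamma^A(z).\label{weyl}
\end{align}
By \eqref{gam} and dominated convergence, $\gamma^A(\pm iy)\to0$ strongly as $y\to\infty$.

\subsection{Tensor products}

Let $X$ be closed and densely defined in $\gH$, and let $X\otimes I$ be the closure of
$X\odot I$. Then $\gH_+(X\otimes I)=\gH_+(X)\otimes\gT$ and $(X\odot I)^*=X^*\otimes I$, see
\cite[Proposition 7.26]{Sch}. Operators such as $\G_j^A\otimes I$ are understood as bounded
operators on $\gH_+(A^*)\otimes\gT$. If $X$ and $Z$ are self-adjoint, then
$X\odot I+I\odot Z$ is essentially self-adjoint \cite[Section 7.5]{Sch}.

\begin{lemma}\label{l:joint}
Let $X$ and $Z$ be closed and densely defined in $\gH$ and $\gT$. Then $\dom(X)\odot\dom(Z)$
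is dense in $\dom(X\otimes I)\cap\dom(I\otimes Z)$ with respect to the sum of the two graph
norms.
\end{lemma}

\begin{proof}
Replacing $X,Z$ by $|X|,|Z|$ changes neither the domains nor the norm. The projections
$E_{|X|}([0,n])\otimes E_{|Z|}([0,n])$ tend strongly to $I$ in this norm. On the range of each
of them the norm is equivalent to that of $\gK$.
\end{proof}

It follows that
\begin{equation}\label{D}
\begin{gathered}
\dom(A\otimes I)\cap\dom(I\otimes T)\subseteq\dom(S),\\
\gD:=\dom(A^*\otimes I)\cap\dom(I\otimes T^*)\subseteq\dom(S^*),
\end{gathered}
\end{equation}
and that $S^*=A^*\otimes I+I\otimes T^*$ on $\gD$.

\subsection{Operator-spectral integrals}\label{s:int}

Let $B=B^*$ act in $\gT$ and let $\Omega:\dR\to\cB(\cH_1,\cH_2)$ be norm continuous. For
disjoint Borel sets $\Delta_k$ one has
$\|\sum_k\Omega_k\otimes E_B(\Delta_k)\|\le\max_k\|\Omega_k\|$. Hence on every bounded interval
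the Riemann--Stieltjes sums $\sum_k\Omega(\lambda_k)\otimes E_B(\Delta_k)$ converge in norm.
This defines
\[
\Omega(B)u:=\int_\dR\bigl(\Omega(\lambda)\otimes E_B(d\lambda)\bigr)u,\qquad
u\in(\cH_1\otimes\gT)_c:=\bigcup_{n}\cH_1\otimes E_B([-n,n])\gT .
\]
The sums show that $\Omega\mapsto\Omega(B)$ respects sums, products and formal adjoints. A
constant $X$ gives $X\otimes I$, and a scalar function $\varphi$ gives $I\otimes\varphi(B)$;
cf.\ \cite[Section 3]{BBMNP}. We use the same notation, with the tensor factors interchanged,
when $B$ acts in $\gH$.

\section{The adjoint operator and the defect subspaces}

In this section the deficiency indices of $A$ and $T$ are arbitrary.

\subsection{The adjoint operator}

\begin{theorem}\label{t:adj}
Let $A$ and $T$ be densely defined closed symmetric operators, and let $S$ be given by
\eqref{S}. Then $\dom(A^*)\odot\dom(T^*)$ is a core for $S^*$, that is, \eqref{adj} holds.
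\end{theorem}

\begin{proof}
Let $S_*:=A^*\odot I+I\odot T^*\subseteq S^*$. We have to show that $(S_*)^*\subseteq S$.
Let $f\in\dom((S_*)^*)$ and $g:=(S_*)^*f$, so that
\begin{equation}\label{weak}
(f,A^*\varphi\otimes\psi+\varphi\otimes T^*\psi)=(g,\varphi\otimes\psi),\qquad
\varphi\in\dom(A^*),\ \psi\in\dom(T^*).
\end{equation}
Let $\zeta=iy$, $y>0$. Denote by $P$ the orthogonal projection onto
$\gN_{\bar\zeta}(A)=\ran(A-\zeta)^\perp$, and put $L:=(A-\zeta)^{-1}(I-P)$. Then
$\|L\|\le1/y$, $(A-\zeta)L=I-P$, and $L(A-\zeta)=I$ on $\dom(A)$. The last identity implies
that $\ran(L^*)\subseteq\dom(A^*)$ and $(A^*-\bar\zeta)L^*=I$. For $\chi\in\dom(A)$ we have
$P\chi=\zeta^{-1}PA\chi$ and $-\zeta L\chi=\chi-LA\chi$. Since $\dom(A)$ is dense,
\begin{equation}\label{strong}
P\to0\quad\text{and}\quad-\zeta L\to I\qquad\text{strongly as }y\to\infty.
\end{equation}
We write $P,L$ also for $P\otimes I,L\otimes I$, for which \eqref{strong} remains true.

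Taking $\varphi=L^*\chi$ with $\chi\in\gH$ in \eqref{weak}, we get
\[
(Lf,\chi\otimes T^*\psi)=(Lg-f-\zeta Lf,\chi\otimes\psi).
\]
Thus $Lf\in\dom(I\otimes T)$ and $(I\otimes T)Lf=Lg-f-\zeta Lf$. Moreover,
$Lf\in\dom(A\otimes I)$ and $(A\otimes I)Lf=f-Pf+\zeta Lf$. By \eqref{D},
\begin{equation}\label{SL}
Lf\in\dom(S),\qquad SLf=Lg-Pf.
\end{equation}
Taking $\varphi=P\chi$ in \eqref{weak}, we find in the same way that $Pf\in\dom(I\otimes T)$
and $(I\otimes T+\zeta)Pf=Pg$. As $I\otimes T$ is symmetric, this gives
\[
\|\zeta Pf\|\le\|Pg\|\to0\qquad\text{as }y\to\infty .
\]
Together with \eqref{strong} and \eqref{SL} this yields $-\zeta Lf\to f$ and
$S(-\zeta Lf)\to g$. Since $S$ is closed, $f\in\dom(S)$ and $Sf=g$.
\end{proof}

\subsection{The defect subspaces}

Let $\pi_\pm^A:\dom(A^*)\to\gN_{\pm i}(A)$ be the projections in von Neumann's decomposition
$\dom(A^*)=\dom(A)\dotplus\gN_i(A)\dotplus\gN_{-i}(A)$. Then
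\begin{equation}\label{vN}
(A^*f,g)-(f,A^*g)=2i(\pi_+^Af,\pi_+^Ag)-2i(\pi_-^Af,\pi_-^Ag).
\end{equation}
Put $A_\pm:=A^*\rest\ker\pi_\mp^A$. The operators $A_+$ and $-A_-$ are maximal dissipative.
We use the same notation for $T$ and set
\[
\cG_\pm:=\bigl(\gN_{\pm i}(A)\otimes\gT\bigr)\oplus\bigl(\gH\otimes\gN_{\pm i}(T)\bigr),
\qquad
\tau_+:=\begin{pmatrix}\pi_+^A\otimes I\\ I\otimes\pi_+^T\end{pmatrix}:\gD\to\cG_+ .
\]

Let $iS_+$ be the generator of the contraction semigroup $e^{itA_+}\otimes e^{itT_+}$,
$t\ge0$. The subspace $\cD_+:=\dom(A_+)\odot\dom(T_+)$ of $\dom(S_+)$ is dense and invariant
under the semigroup, hence a core for $S_+$ \cite[Theorem X.49]{RS}. Therefore
$S\subseteq S_+\subseteq S^*$, and $\dC_-\subseteq\rho(S_+)$. By \eqref{vN},
$\|\tau_+f\|^2=\im(S_+f,f)$ for $f\in\cD_+$. So $\tau_+\rest\cD_+$ extends to a bounded
operator $\tau:\gH_+(S_+)\to\cG_+$, and we can define
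\[
\Phi(z):=\tau(S_+-\bar z)^{-1}\in\cB(\gK,\cG_+),\qquad z\in\dC_+ .
\]
For $z\in\dC_-$ we define $\Phi(z)\in\cB(\gK,\cG_-)$ by applying this construction to
$-A,-T,-z$. Recall that $A$ is called simple if the subspaces $\gN_\zeta(A)$,
$\zeta\notin\dR$, span a dense subspace of $\gH$.

\begin{theorem}\label{t:def}
Let $A$ and $T$ be densely defined closed symmetric operators and let $z\in\dC_\pm$. Then:
\begin{enumerate}
\item[\rm(i)] The partial isometry in the polar decomposition of $\Phi(z)$ maps $\gN_z(S)$
unitarily onto $\cG_\pm$. In particular, \eqref{conj} holds and
\[
n_\pm(S)=n_\pm(A)\dim\gT+n_\pm(T)\dim\gH\qquad(0\cdot\infty:=0).
\]
\item[\rm(ii)] If $A$ and $T$ are simple, then
\[
\gN_z(S)=\overline{\operatorname{span}}\,
\bigl\{\gN_\zeta(A)\otimes\gN_{z-\zeta}(T):\ \zeta,\,z-\zeta\notin\dR\bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider $z\in\dC_+$.

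(i) From \eqref{vN} we obtain, first for $f\in\cD_+$ and then by continuity for all
$f\in\dom(S_+)$,
\begin{equation}\label{Gplus}
(S_+f,g)-(f,S^*g)=2i(\tau f,\tau_+g),\qquad g\in\dom(A^*)\odot\dom(T^*).
\end{equation}
By Theorem \ref{t:adj}, $\tau f=0$ implies $f\in\dom(S)$. Conversely, $\tau$ vanishes on
$\dom(A)\odot\dom(T)$ and hence on $\dom(S)$. Thus
\[
\ker\Phi(z)=\ran(S-\bar z)=\gN_z(S)^\perp .
\]
For $\varphi\in\gN_i(A)$ and $\psi\in\dom(T)$ we have
$\tau(\varphi\otimes\psi)=(\varphi\otimes\psi,0)$. For $\varphi\in\dom(A)$ and
$\psi\in\gN_i(T)$ we have $\tau(\varphi\otimes\psi)=(0,\varphi\otimes\psi)$. So $\Phi(z)$ has
dense range, and (i) follows.

(ii) The inclusion $\supseteq$ is clear. Let $g$ be orthogonal to the right-hand side and put
$(a,b):=\Phi(z)g$. By the proof of (i) it suffices to show that $a=0$ and $b=0$. Formula
\eqref{Gplus} with $f=(S_+-\bar z)^{-1}g$ gives
\begin{equation}\label{ab}
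(\pi_+^A\varphi\otimes\psi,a)+(\varphi\otimes\pi_+^T\psi,b)=0,\qquad
\varphi\in\gN_\zeta(A),\ \psi\in\gN_{z-\zeta}(T),
\end{equation}
whenever $\zeta,z-\zeta\notin\dR$. For $\zeta\in\dC_+$ the operator
\[
p^A(\zeta):=\bigl(I+(\zeta-i)(A_--\zeta)^{-1}\bigr)\rest\gN_i(A)
\]
is the inverse of $\pi_+^A\rest\gN_\zeta(A)$. It is holomorphic in $\zeta$, and
$\|p^A(\zeta)\|^2\le1/\im\zeta$ by \eqref{vN}. Define $p^T$ likewise. Let $h\in\gN_i(A)$ and
$k\in\gN_i(T)$. In the strip $0<\im\zeta<\im z$, relation \eqref{ab} reads
\[
\bigl(h\otimes p^T(z-\zeta)k,a\bigr)=-\bigl(p^A(\zeta)h\otimes k,b\bigr).
\]
The left side is holomorphic for $\im\zeta<\im z$, the right side for $\im\zeta>0$. Together
they define a bounded entire function which tends to zero as $|\im\zeta|\to\infty$. By
Liouville's theorem both sides vanish identically. This means that
\[
a\perp\gN_i(A)\otimes\gN_w(T),\qquad b\perp\gN_w(A)\otimes\gN_i(T),\qquad w\in\dC_+ .
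\]
Now let $w\in\dC_-$. Then $\zeta:=z-w\in\dC_+$, so the second term of \eqref{ab} vanishes.
Hence $a\perp\gN_i(A)\otimes\gN_w(T)$ for these $w$ too. Since $T$ is simple, $a=0$.
Interchanging the factors gives $b=0$.
\end{proof}

\section{Boundary triplets for tensor sums}

From now on $\Pi_A=\{\cH^A,\G_0^A,\G_1^A\}$ and $\Pi_T=\{\cH^T,\G_0^T,\G_1^T\}$ are arbitrary
boundary triplets for $A^*$ and $T^*$, and
\[
S_0:=\overline{A_0\odot I+I\odot T_0}=S_0^* .
\]

\subsection{The unregularized boundary maps}

Define $\G_0,\G_1:\gD\to\cH^S$ by \eqref{naive}. Green's identity
\begin{equation}\label{green}
(S^*f,g)-(f,S^*g)=(\G_1f,\G_0g)-(\G_0f,\G_1g),\qquad f,g\in\gD,
\end{equation}
is immediate for elementary tensors and extends to $\gD$ by Lemma \ref{l:joint}. Put
\[
\cH_c:=(\cH^A\otimes\gT)_c\oplus(\gH\otimes\cH^T)_c,\qquad
\gD_c:=\{f\in\gD:\G_0f\in\cH_c\},
\]
where the first summand refers to $E_{T_0}$ and the second to $E_{A_0}$. For $z\notin\dR$ we
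consider the operators $\gamma(z)$ and $M(z)$ of \eqref{gM} on the dense subspace $\cH_c$, in
the sense of Section \ref{s:int}.

\begin{lemma}\label{l:basic}
Let $z\notin\dR$ and $h\in\cH_c$. Then:
\begin{enumerate}
\item[\rm(i)] $\gamma(z)h\in\gD_c\cap\gN_z(S)$, $\G_0\gamma(z)h=h$ and
$\G_1\gamma(z)h=M(z)h$.
\item[\rm(ii)] For all $f\in\gD$,
\begin{equation}\label{key}
\bigl((S^*-\bar z)f,\gamma(z)h\bigr)=(\G_1f,h)-(\G_0f,M(z)h).
\end{equation}
\item[\rm(iii)] Let $P_z:=I-(S_0-z)^{-1}(S^*-z)$ be the projection of $\dom(S^*)$ onto
$\gN_z(S)$ along $\dom(S_0)$. Then $P_zf=\gamma(z)\G_0f$ for $f\in\gD_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By linearity and symmetry we may take $h=(u,0)$ with
$u\in\cH^A\otimes E_{T_0}(\Delta)\gT$, where $\Delta$ is a bounded interval. Put
$f:=\gamma^A(z-T_0)u$. The function $\lambda\mapsto\gamma^A(z-\lambda)$ is continuous with
values in $\cB(\cH^A,\gH_+(A^*))$. Therefore
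$f\in\gH_+(A^*)\otimes E_{T_0}(\Delta)\gT\subseteq\gD$ and $(I\otimes\G_0^T)f=0$, and the
operators $A^*,\G_0^A,\G_1^A$ may be applied under the integral sign. This gives
\[
(A^*\otimes I)f=(z-I\otimes T_0)f,\quad(\G_0^A\otimes I)f=u,\quad
(\G_1^A\otimes I)f=M^A(z-T_0)u .
\]

(ii) This is \eqref{green} with $g=\gamma(z)h$.

(iii) The vector $f_0:=f-\gamma(z)\G_0f\in\gD$ satisfies $\G_0f_0=0$. By \eqref{green},
$(S^*f_0,g)=(f_0,S_0g)$ for all $g$ in the core $\dom(A_0)\odot\dom(T_0)$ of $S_0$. Hence
$f_0\in\dom(S_0)$.
\end{proof}

Green's identity for $\Pi_T$ gives $\G_1^T=\gamma^T(i)^*(T_0+i)$ on $\dom(T_0)$. So the lower
left entry of $M(z)$ equals
\[
\bigl(I\otimes\gamma^T(i)^*\bigr)\int_\dR(\lambda+i)\,\gamma^A(z-\lambda)\otimes
E_{T_0}(d\lambda),
\]
and similarly for the upper right one. Thus $M(z)$ is determined by the Weyl functions,
$\gamma$-fields and spectral measures of the factors.

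Theorem \ref{t:adj} does not yet show that $\gamma(z)\cH_c$ is dense in $\gN_z(S)$, because a
tensor $\varphi\otimes\psi$ may have a non-zero corner value
$\G_0^A\varphi\otimes\G_0^T\psi$. We remove this value by means of the vectors
\begin{equation}\label{ey}
e_y:=\gamma^A(iy)h\otimes\gamma^T(-iy)k\in\gD,\qquad h\in\cH^A,\ k\in\cH^T,\ y>0.
\end{equation}
They satisfy
\begin{equation}\label{ey2}
S^*e_y=0,\qquad\G_0e_y=\bigl(h\otimes\gamma^T(-iy)k,\ \gamma^A(iy)h\otimes k\bigr).
\end{equation}

\begin{lemma}\label{l:core}
The subspace $\gD_c$ is dense in $\gD$ with respect to the norm
$\|f\|+\|S^*f\|+\|\G_0f\|$. It is a core for $S^*$, and $\gamma(z)\cH_c$ is dense in
$\gN_z(S)$ for every $z\notin\dR$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the closure of $\gD_c$ in $\gD$ for this norm. By Lemma \ref{l:joint} it
suffices to show that $\varphi\otimes\psi\in\mathcal X$ for $\varphi\in\dom(A^*)$ and
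$\psi\in\dom(T^*)$. If $\psi\in\dom(T_0)$, this holds because the vectors
$\varphi\otimes E_{T_0}([-n,n])\psi\in\gD_c$ converge to $\varphi\otimes\psi$. In the same way
it holds if $\varphi\in\dom(A_0)$.

In general, put $h:=\G_0^A\varphi$, $k:=\G_0^T\psi$, $\varphi_y:=\gamma^A(iy)h$ and
$\psi_y:=\gamma^T(-iy)k$. Then $\varphi-\varphi_y\in\dom(A_0)$ and
$\psi-\psi_y\in\dom(T_0)$, so that
\[
\varphi\otimes\psi-e_y=(\varphi-\varphi_y)\otimes\psi+\varphi_y\otimes(\psi-\psi_y)
\in\mathcal X .
\]
Since $\varphi_y\to0$ and $\psi_y\to0$ as $y\to\infty$, \eqref{ey2} shows that $e_y\to0$ in
the norm under consideration. Hence $\mathcal X=\gD$.

By Theorem \ref{t:adj}, $\gD$ is a core for $S^*$, and therefore so is $\gD_c$. The last
assertion follows from Lemma \ref{l:basic}(iii), as $P_z$ is bounded on $\gH_+(S^*)$.
\end{proof}

\subsection{Regularization}

Taking $f\in\gamma(\bar z)\cH_c$ in \eqref{key} shows that $M(\bar z)\subseteq M(z)^*$. So the
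real and imaginary parts of $M(i)$,
\[
Q:=\tfrac12\bigl(M(i)+M(-i)\bigr),\qquad J:=\tfrac1{2i}\bigl(M(i)-M(-i)\bigr),
\]
are symmetric on $\cH_c$. Taking $z=i$ and $f=\gamma(i)h$ gives $(Jh,h)=\|\gamma(i)h\|^2$. Let
$R$ be the square root of the Friedrichs extension of $J$. Then $\cH_c$ is a core for $R$ and
\begin{equation}\label{R}
\|Rh\|=\|\gamma(i)h\|,\qquad h\in\cH_c .
\end{equation}
In applications it is enough to know this norm up to equivalence.

\begin{definition}
An injective self-adjoint operator $W\ge0$ in $\cH^S$ is called a \emph{regularizer} if
$\cH_c$ is a core for $W$ and $c\|\gamma(i)h\|\le\|Wh\|\le C\|\gamma(i)h\|$ for all
$h\in\cH_c$, with constants $c,C>0$.
\end{definition}

For a regularizer $W$ the subspace $W\cH_c$ is dense in $\ran(W)$, hence in $\cH^S$.

\begin{theorem}\label{t:main}
Let $A$ and $T$ be densely defined closed symmetric operators, let $\Pi_A$ and $\Pi_T$ be
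boundary triplets for $A^*$ and $T^*$, and let $S$ be given by \eqref{S}. Then:
\begin{enumerate}
\item[\rm(i)] The operator $R$ is a regularizer.
\item[\rm(ii)] For every regularizer $W$ there is a unique boundary triplet
$\wt\Pi_S=\{\cH^S,\wt\G_0,\wt\G_1\}$ for $S^*$ such that
\begin{equation}\label{maps}
\wt\G_0f=W\G_0f,\qquad\wt\G_1f=W^{-1}(\G_1f-Q\G_0f),\qquad f\in\gD_c .
\end{equation}
It satisfies $S^*\rest\ker\wt\G_0=S_0$. For all $f\in\gD$ one has $\G_0f\in\dom(W)$,
$\wt\G_0f=W\G_0f$, and
\begin{equation}\label{weakG1}
(\wt\G_1f,Wh)=(\G_1f,h)-(\G_0f,Qh),\qquad h\in\cH_c .
\end{equation}
\item[\rm(iii)] For $z\in\dC_\pm$ the $\gamma$-field and the Weyl function of $\wt\Pi_S$ are
\[
\wt\gamma(z)=\overline{\gamma(z)W^{-1}},\qquad
\wt M(z)=\overline{W^{-1}\bigl(M(z)-Q\bigr)W^{-1}},
\]
where the operators under the bars are defined and bounded on $W\cH_c$.
\item[\rm(iv)] For $W=R$ the triplet $\wt\Pi_S$ is normalized.
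\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{R} only injectivity has to be shown. If $Rh=0$, there are $h_n\in\cH_c$ with
$h_n\to h$ and $\gamma(i)h_n\to0$. Then \eqref{key} gives $(\G_1f,h)=0$ for all
$f\in\dom(A_0)\odot\dom(T_0)$. Now $\G_1$ maps $\dom(A_0)\odot\dom(T)$ onto
$(\cH^A\odot\dom(T))\oplus\{0\}$, and $\dom(A)\odot\dom(T_0)$ onto
$\{0\}\oplus(\dom(A)\odot\cH^T)$. Hence $h=0$.

(ii) Uniqueness holds because $\gD_c$ is a core for $S^*$. By Lemma \ref{l:basic}(iii),
\[
\gamma(-i)h=P_{-i}\gamma(i)h=(S_0-i)(S_0+i)^{-1}\gamma(i)h,\qquad h\in\cH_c .
\]
In view of Lemma \ref{l:core}, the maps $Wh\mapsto\gamma(\pm i)h$ therefore extend to
isomorphisms $U_\pm$ of $\cH^S$ onto $\gN_{\pm i}(S)$, and $U_-=(S_0-i)(S_0+i)^{-1}U_+$. The
operator $D:=U_+^*U_+=U_-^*U_-$ is bounded and boundedly invertible. Each $f\in\dom(S^*)$ has
a unique representation
\[
f=f_S+U_+a+U_-b,\qquad f_S\in\dom(S),\quad a,b\in\cH^S .
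\]
We define
\begin{equation}\label{defG}
\wt\G_0f:=a+b,\qquad\wt\G_1f:=iD(a-b).
\end{equation}
The pair $(\wt\G_0,\wt\G_1)$ is surjective. For two vectors $f,f'$, both sides of Green's
identity are equal to $2i(Da,a')-2i(Db,b')$, cf.\ \eqref{vN}. So \eqref{defG} is a boundary
triplet for $S^*$.

Since $(U_--U_+)b\in\dom(S_0)$, we have $U_+\wt\G_0f=P_if$. Thus $\ker\wt\G_0=\dom(S_0)$. For
$f\in\gD_c$, Lemma \ref{l:basic}(iii) gives $P_if=U_+W\G_0f$, that is, $\wt\G_0f=W\G_0f$. As
$W$ is closed, Lemma \ref{l:core} extends this identity to all $f\in\gD$.

Because $\ran(S\pm i)\perp\gN_{\pm i}(S)$, we have $U_+^*(S^*+i)f=2iDa$ and
$U_-^*(S^*-i)f=-2iDb$. Consequently
\[
2(\wt\G_1f,Wh)=\bigl((S^*+i)f,\gamma(i)h\bigr)+\bigl((S^*-i)f,\gamma(-i)h\bigr),
\qquad h\in\cH_c .
\]
For $f\in\gD$ this is \eqref{weakG1}, by \eqref{key}. If $f\in\gD_c$, the right-hand side of
\eqref{weakG1} equals $(\G_1f-Q\G_0f,h)$. Since $\cH_c$ is a core for $W=W^*$, it follows that
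$\wt\G_1f\in\dom(W)$ and $W\wt\G_1f=\G_1f-Q\G_0f$. This proves \eqref{maps}.

(iii) Let $h\in\cH_c$ and $f:=\gamma(z)h\in\gD_c\cap\gN_z(S)$. By \eqref{maps},
$\wt\G_0f=Wh$ and $\wt\G_1f=W^{-1}(M(z)-Q)h$. So the bounded operators $\wt\gamma(z)$ and
$\wt M(z)$ act as asserted on the dense subspace $W\cH_c$.

(iv) By \eqref{defG}, $\wt M(i)=iD$. If $W=R$, then $U_+$ is isometric by \eqref{R}, so $D=I$.
\end{proof}

\begin{remark}
(i) Let $T=T^*$. Then $\cH^T=\{0\}$ and $M(z)=M^A(z-T)$. On $\cH_c$ we have
$Q=\re M^A(i-T)$ and $R=\sqrt{\im M^A(i-T)}$, and $R\cH_c=\cH_c$. With $W=R$ we recover the
triplet of \cite[Theorem 4.8]{BBMNP} and formula \eqref{old}.

(ii) The closure of a tensor sum does not change if the factors are restricted to cores. Hence
Theorems \ref{t:adj}, \ref{t:def}(i) and \ref{t:main} can be iterated, and so apply to the
tensor sum of any finite number of symmetric operators $A_1,\dots,A_N$. The resulting boundary
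space is $\bigoplus_k\gH_1\otimes\dots\otimes\cH^{A_k}\otimes\dots\otimes\gH_N$.
\end{remark}

\subsection{Diagonal regularizations}

Assume now that neither $A$ nor $T$ is self-adjoint. Applying the procedure of \cite{BBMNP} to
each component of $\cH^S$ amounts to using the closure $R_d$ of
\[
\diag\Bigl(\sqrt{\im M^A(i-T_0)},\ \sqrt{\im M^T(i-A_0)}\Bigr)\quad\text{on }\cH_c .
\]
It is an orthogonal sum of bounded positive definite operators. So it is self-adjoint and
injective, with core $\cH_c$. For $(u,v)\in\cH_c$ put $x_1:=\gamma^A(i-T_0)u$ and
$x_2:=\gamma^T(i-A_0)v$. By \eqref{weyl},
\begin{equation}\label{Rd}
\|R_d(u,v)\|^2=\|x_1\|^2+\|x_2\|^2,\qquad\text{whereas}\qquad\gamma(i)(u,v)=x_1+x_2 .
\end{equation}
Let $\varkappa\le1$ be the supremum of $|(x_1,x_2)|/(\|x_1\|\,\|x_2\|)$ over $u,v\ne0$.

\begin{proposition}\label{p:diag}
Let neither $A$ nor $T$ be self-adjoint. Then:
\begin{enumerate}
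\item[\rm(i)] The maps $\G_0,\G_1$ do not extend to a boundary triplet for $S^*$.
\item[\rm(ii)] The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] $\varkappa<1$;
\item[\rm(b)] $R_d$ is a regularizer;
\item[\rm(c)] there are a boundary triplet $\{\cH_1\oplus\cH_2,\G_0',\G_1'\}$ for $S^*$ and
linear maps $X_1,X_2$ such that $\G_0'=\diag(X_1,X_2)\G_0$ on $\gD_c$.
\end{enumerate}
\item[\rm(iii)] If $\varkappa<1$, then for all non-zero $h\in\cH^A$ and $k\in\cH^T$
\[
\omega(y):=\im\bigl(M^A(iy)h,h\bigr)\cdot\im\bigl(M^T(iy)k,k\bigr)\to\infty
\qquad\text{as }y\to\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider \eqref{ey} with $h,k\ne0$. By \eqref{weyl},
$y\|\gamma^A(iy)h\|^2\le\|h\|\,\|M^A(iy)h\|$. Hence
$y\|e_y\|^2\le\|\G_0e_y\|\,\|\G_1e_y\|$. Since $S^*e_y=0$, the pair $(\G_0,\G_1)$ is unbounded
in the graph norm of $S^*$.

(ii) By \eqref{Rd}, $(1-\varkappa)\|R_dh\|^2\le\|\gamma(i)h\|^2\le2\|R_dh\|^2$ on $\cH_c$. So
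(a) implies (b). By Theorem \ref{t:main}, (b) implies (c). Assume (c). Since
$\G_0'\rest\gN_i(S)$ is an isomorphism,
\[
\|x_1\|\le C_1\|X_1u\|\le C_1\|\G_0'(x_1+x_2)\|\le C_2\|x_1+x_2\| .
\]
Minimizing over the multiples of $x_2$ gives $1-\varkappa^2\ge C_2^{-2}$.

(iii) Put $\mu(ds):=(1+s^2)\|E_{A_0}(ds)\gamma^A(i)h\|^2$, and define $\nu$ likewise by $T_0$
and $k$. By \eqref{gam}, $\|E_{A_0}(ds)\gamma^A(z)h\|^2=|s-z|^{-2}\mu(ds)$. With \eqref{weyl}
this gives
\begin{equation}\label{om}
\omega(y)=y^2\|e_y\|^2=\iint\frac{y^2\,\mu(ds)\,\nu(dt)}{(s^2+y^2)(t^2+y^2)} .
\end{equation}
Theorem \ref{t:main}(ii) with $W=R_d$ yields $\|R_d\G_0e_y\|=\|\wt\G_0e_y\|\le C\|e_y\|$.
Keeping only the first component in \eqref{ey2}, we obtain
\[
\iint\frac{y^2}{t^2+y^2}\,\frac{\mu(ds)\,\nu(dt)}{1+(s+t)^2}\le C^2\omega(y).
\]
As $y\to\infty$ the left side increases to
$m:=\iint(1+(s+t)^2)^{-1}\mu(ds)\,\nu(dt)\in(0,\infty]$. For $y\ge1$ the integrand in
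\eqref{om} is at most $(s^2+t^2+y^2)^{-1}\le2(1+(s+t)^2)^{-1}$. If $m$ were finite, dominated
convergence would give $\omega(y)\to0$, which contradicts $m>0$. So $m=\infty$ and
$\omega(y)\to\infty$.
\end{proof}

\section{Tensor sums with non-negative summands}

In this section $A\ge0$ and $T\ge0$. The subscripts $F$ and $K$ denote the Friedrichs and
Krein extensions.

\subsection{The Friedrichs extension}

\begin{proposition}\label{p:F}
One has $S_F=\overline{A_F\odot I+I\odot T_F}$.
\end{proposition}

\begin{proof}
The right-hand side is a non-negative self-adjoint extension of $S$ with form core
$\dom(A_F)\odot\dom(T_F)$. Approximating each factor in its own form norm, we see that
$\dom(A)\odot\dom(T)$ is a form core too. This characterizes $S_F$.
\end{proof}

\begin{remark}
For $T=T^*$ this is part of \cite[Proposition 5.6]{BBMNP}. The analogous formula for $S_K$,
also stated there, is not valid in general. If $A\ne A^*$, $\gT=\dC$ and $T=1$, then
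$\ker S_K=\ker(A^*+1)\ne\{0\}$, whereas $A_K+1\ge1$.
\end{remark}

\subsection{The LSB-property}

Take a boundary triplet for $A^*$ with $A_0=A_F$. The operator $A$ has the
\emph{LSB-property} if a self-adjoint extension $A_\Theta$ is lower semibounded exactly when
$\Theta$ is. Self-adjoint operators have it trivially. By a theorem of Derkach and Malamud
\cite{DM}, see also \cite[Proposition 5.9]{BBMNP}, the property holds if and only if for every
$N$ one has $M^A(-x)\le-N$ for all large $x$.

Put $B=B_A:=A_F+1$. By \eqref{gam} and \eqref{weyl},
\[
M^A(-1)-M^A(-1-x)=\gamma^A(-1)^*\,xB(B+x)^{-1}\gamma^A(-1),\qquad x>0 .
\]
So the LSB-property means that the non-decreasing function
\[
\ell(x):=\inf\bigl\{\bigl(xB(B+x)^{-1}f,f\bigr):f\in\gN_{-1}(A),\ \|f\|=1\bigr\}
\]
tends to infinity. We restate this in a form that is stable under tensor products.

\begin{lemma}\label{l:lsb}
The operator $A\ge0$ has the LSB-property if and only if for all $r,\eps>0$ there is a bounded
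operator $V:E_{A_F}([0,r])\gH\to\gH_+(A)$ such that $\|B^{1/2}(u-Vu)\|\le\eps\|u\|$ for all
$u\in E_{A_F}([0,r])\gH$.
\end{lemma}

\begin{proof}
We may assume $A\ne A^*$. Let $P$ be the orthogonal projection onto $\gN:=\gN_{-1}(A)$. Then
$\dom(A)=\{u\in\dom(B):PBu=0\}$.

Suppose that $\ell(x)\to\infty$. The operator $L:=PxB(B+x)^{-1}\rest\gN$ satisfies
$L\ge\ell(x)$. Put $f:=L^{-1}PBu$, $w:=x(B+x)^{-1}f$ and $Vu:=u-w$. Then $PBw=PBu$, so $V$ is
bounded with values in $\gH_+(A)$. Moreover,
\[
\|B^{1/2}w\|^2\le(Lf,f)\le(1+r)^2\ell(x)^{-1}\|u\|^2,
\]
and it remains to take $x$ large.

Conversely, assume that the operators $V$ exist but $\ell(x)<N$ for all $x$. Take $V$ for
$r=4N$ and $\eps=1/(4\sqrt{2N})$, and let $C$ be the norm of $u\mapsto B(u-Vu)$. Let $x\ge r$.
Since $xb/(b+x)\ge\frac12\min(b,x)$, there is a unit vector $f\in\gN$ with
$(\min(B,x)f,f)\le2N$. Then $u:=E_{A_F}([0,r])f$ satisfies $\|f-u\|^2\le2N/r=\frac12$. Put
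$w:=u-Vu$. As $BVu\perp f$,
\begin{align*}
\tfrac12\le(Bu,f)=(Bw,f)
&\le\|B^{1/2}w\|\,\|B^{1/2}E_B([1,x])f\|+\|Bw\|\,\|E_B((x,\infty))f\|\\
&\le\tfrac14+C\sqrt{2N/x}.
\end{align*}
This is false for large $x$.
\end{proof}

\begin{theorem}\label{t:lsb}
Let $A$ and $T$ be densely defined closed non-negative symmetric operators. Then $S$ has the
LSB-property if and only if both $A$ and $T$ have it.
\end{theorem}

\begin{proof}
By Proposition \ref{p:F} and the spectral theorem,
$B_A\otimes I\le B_S\le B_A\otimes B_T$ in the form sense, and
$E_{S_F}([0,r])\le E_{A_F}([0,r])\otimes E_{T_F}([0,r])$.

Suppose that $A$ and $T$ have the property, and let $V_A,V_T$ correspond to $r,\eps$ in Lemma
\ref{l:lsb}. The operator $V:=V_A\otimes V_T$ is bounded with values in
$\gH_+(A)\otimes\gH_+(T)$, hence in $\gH_+(S)$. From
$I-V=(I-V_A)\otimes I+V_A\otimes(I-V_T)$ we get
\[
\|B_S^{1/2}(u-Vu)\|\le\eps\bigl(2\sqrt{1+r}+\eps\bigr)\|u\|,\qquad
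u\in E_{S_F}([0,r])\gK .
\]
So $S$ has the LSB-property.

Conversely, suppose that $S$ has it. Choose $r_0$ and a unit vector
$\psi\in E_{T_F}([0,r_0])\gT$, and write $\iota_\psi u:=u\otimes\psi$. On
$\dom(A)\odot\dom(T)$ we have $A\iota_\psi^*=\iota_\psi^*S-\iota_{T_F\psi}^*$. Hence
$\iota_\psi^*$ is bounded from $\gH_+(S)$ to $\gH_+(A)$. Let $V_S$ correspond to $r+r_0,\eps$,
and put $V_A:=\iota_\psi^*V_S\iota_\psi$ on $E_{A_F}([0,r])\gH$. Then
\[
\|B_A^{1/2}(u-V_Au)\|\le\|B_S^{1/2}(I-V_S)\iota_\psi u\|\le\eps\|u\| .
\]
Thus $A$ has the LSB-property, and by symmetry so has $T$.
\end{proof}

\section{Examples}

\subsection{Schr\"odinger operators on two half-lines}

For $|\alpha|<1$ let $A_0$ be the multiplication by $s$ in $L^2(\dR_+,s^\alpha ds)$, and let
$A$ be its restriction by the condition $\int_0^\infty f(s)s^\alpha ds=0$. Then $A$ is densely
defined and closed, $n_\pm(A)=1$, and there is a boundary triplet with reference extension
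$A_0$ and $\gamma^A(z)=(s-z)^{-1}$. For $\alpha=\frac12$ and $\alpha=-\frac12$ this is the
spectral representation of the minimal operator $-d^2/dx^2$ in $L^2(\dR_+)$, with $A_0$ the
Dirichlet and the Neumann extension, respectively. Define $T$ and $T_0$ in the same way in
$L^2(\dR_+,t^\beta dt)$, $|\beta|<1$.

\begin{proposition}
For these operators $\varkappa<1$ if and only if $\alpha+\beta>0$.
\end{proposition}

\begin{proof}
By \eqref{weyl}, $\im M^A(iy)\cdot\im M^T(iy)=cy^{\alpha+\beta}$ with $c>0$. So necessity
follows from Proposition \ref{p:diag}(iii).

Let $\delta:=(\alpha+\beta)/2>0$. We have $\gamma(i)(u,v)=(u(t)+v(s))/(s+t-i)$. The condition
$\varkappa<1$ is equivalent to an estimate $\|x_1\|\le C\|x_1+x_2\|$, so it is not affected by
passing to an equivalent weight. We may therefore estimate the angle between $u(t)$ and $v(s)$
in $L^2(\rho)$, where $d\rho:=(1+s+t)^{-2}s^\alpha t^\beta\,ds\,dt$.

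For $|a|<1$ put $b(a):=\int_0^\infty x^a(1+x)^{-2}dx$. Then $b(-a)=b(a)$ and
$\int_0^\infty s^a(1+s+t)^{-2}ds=b(a)(1+t)^{a-1}$. By the Cauchy--Schwarz inequality and
$t^\delta\le(1+t)^\delta$,
\begin{align*}
|(u,v)_\rho|^2
&\le\iint|u(t)|^2\Bigl(\frac ts\Bigr)^{\delta}d\rho\;
\iint|v(s)|^2\Bigl(\frac st\Bigr)^{\delta}d\rho\\
&\le\frac{b(\alpha-\delta)\,b(\beta-\delta)}{b(\alpha)\,b(\beta)}\,
\|u\|_\rho^2\,\|v\|_\rho^2 .
\end{align*}
The constant equals $b\bigl(\frac{\alpha-\beta}2\bigr)^2/\bigl(b(\alpha)b(-\beta)\bigr)$.
Since $\alpha\ne-\beta$, it is less than $1$ by the strict Cauchy--Schwarz inequality.
\end{proof}

For $\alpha,\beta\in\{\pm\frac12\}$ the operator $S$ is unitarily equivalent to the minimal
Laplacian on the quadrant. If $A_0$ and $T_0$ are the Dirichlet extensions, then $R_d$ is a
regularizer. So is
\[
W=\diag\bigl((1+T_0)^{-1/4},(1+A_0)^{-1/4}\bigr),
\]
because $\im M^A(i-t)$ is comparable to $(1+t)^{-1/2}$ for $t\ge0$. If $A_0$ or $T_0$ is the
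Neumann extension, then no diagonal regularization exists.

\subsection{Momentum operators on bounded intervals}

Let $A=T=-i\,d/dx$ on $W_0^{1,2}(0,1)$. The self-adjoint extensions are given by
$f(0)=e^{i\theta}f(1)$. So every boundary triplet for $A^*$ has
$\G_0^Af=c\,(f(0)-e^{i\theta}f(1))$ with $c\ne0$ and $\theta\in\dR$. Since $\gN_{iy}(A)$ is
spanned by $e^{-yx}$, formula \eqref{weyl} gives
\[
\im M^A(iy)=\frac{1-e^{-2y}}{2|c|^2\,|1-e^{i\theta-y}|^2}\to\frac1{2|c|^2}
\qquad\text{as }y\to\infty .
\]
The same holds for $T$. By Proposition \ref{p:diag}(iii), $\varkappa=1$ for every choice of
$\Pi_A$ and $\Pi_T$. Thus the mixing of the two components of $\cH^S$ in Theorem \ref{t:main}
cannot be avoided by a better choice of the initial triplets.

\end{document}
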